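\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hkr}{hkr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Ba}{Bar}
\newcommand{\KK}{\Bbbk}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\calc}{\mathsf{calc}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\Graphs}{\mathsf{Graphs}}
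\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dm}{\mathfrak d_{\mathrm{mod}}}
\newcommand{\da}{\mathfrak d_{\mathrm{alg}}}
\newcommand{\Ah}{\hat A}

\title{Homotopy calculus formality and Duflo classes for Lie pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich's formality theorem was extended to Lie pairs by Liao, Sti\'enon and Xu. They obtained an $L_\infty$ quasi-isomorphism from polyvector fields to polydifferential operators whose first Taylor coefficient is the Hochschild--Kostant--Rosenberg map twisted by the square root of the Todd cocycle. We prove that this twisted map extends to a quasi-isomorphism of homotopy calculi. Thus products, brackets, the actions on forms and Hochschild chains, and the de Rham and Connes operators are all respected up to coherent homotopy. We also determine every characteristic class that can replace the square root of the Todd class. Modulo the ideal of the first Chern class, which acts trivially on the cohomology of polyvector fields, they are the multiplicative classes of the series $f$ with $f(x)f(-x)=x/(e^{x/2}-e^{-x/2})$. Each of these comes from a quasi-isomorphism of homotopy calculi. No other class makes the twisted map preserve products, or preserve brackets, for all complex Lie pairs.
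\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kontsevich \cite{Ko1} proved that the Hochschild--Kostant--Rosenberg map of a smooth manifold extends to an $L_\infty$ quasi-isomorphism. Tamarkin \cite{Ta} showed that formality holds for homotopy Gerstenhaber ($G_\infty$) structures, and Shoikhet \cite{Sh} proved Tsygan's formality conjecture for Hochschild chains on $\RR^n$. The framework containing both refinements is that of \emph{homotopy calculi}, due to Tamarkin and Tsygan \cite{TT}. It records all the operations of the Cartan calculus, together with all higher homotopies between them.

A \emph{Lie pair} $(L,A)$ is an inclusion $A\subset L$ of Lie algebroids. Complex manifolds, foliations, Lie algebra actions and Lie subalgebras all give examples. A Lie pair has a complex $\cT$ of polyvector fields, a complex $\cD$ of polydifferential operators, and an Atiyah cocycle $R^\nabla_{1,1}$, from which one builds a Todd cocycle $\td$. Liao, Sti\'enon and Xu \cite{LSX1} proved that $\hkr\circ\,\iota_{\td^{1/2}}$ is the first Taylor coefficient of an $L_\infty$ quasi-isomorphism $\cT\to\cD$, and that it preserves products up to homotopy. They left the case of chains for future work.

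Their theorem raises three questions. Are the homotopies for the product and the bracket part of one coherent structure? Does that structure include the complexes $\cA$ of forms and $\cC$ of chains? Which classes other than $\td^{1/2}$ have the same properties? We answer all three. Call $\det f(R^\nabla_{1,1})$ a \emph{Duflo class} if $f\in1+x\KK[[x]]$ satisfies
\begin{equation}\label{eq:duflo}
f(x)f(-x)=\frac{x}{e^{x/2}-e^{-x/2}} .
\end{equation}
The square root of the Todd cocycle is one of them.

Our formality theorem is the following.
\textsl{For every Duflo class $P$ and every Lie pair, there is an $\infty$-quasi-isomorphism of homotopy calculi $(\cT,\cA)\to(\cD,\cC)$ whose first Taylor coefficient is $\hkr\circ\,\iota_P$ on polyvector fields and is a homotopy inverse of $P\wedge\hkr^\top$ on forms.}
The higher operations on $(\cD,\cC)$ come from a solution of Deligne's conjecture which depends only on $P$. The underlying $L_\infty$ structure on $\cD$ is always the one of \cite{LSX1}. See Theorem~\ref{thm:main}.

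The range of classes is optimal.
\textsl{If $P$ is any characteristic class with constant term $1$ such that $\hkr\circ\,\iota_P$ preserves products in cohomology for all complex Lie pairs, or preserves brackets for all of them, then $P$ is congruent to a Duflo class modulo $\tr R^\nabla_{1,1}$.}
For products the result is sharp for each rank of $L/A$. See Theorem~\ref{thm:sharp}.

Several earlier results are close to ours. For Lie algebroids over ringed sites, formality of chains and compatibility of the Todd twist with cup and cap products are due to Calaque, Dolgushev, Halbout, Rossi and Van den Bergh \cite{CDH,CV1,CRV}. For dg manifolds, Liao, Sti\'enon and Xu \cite{LSX2} recently proved formality of the $L_\infty$ algebra and the $L_\infty$ module, and an isomorphism of calculi on cohomology. Calaque and Van den Bergh \cite{CV2} proved $G_\infty$ formality for Lie algebroids, and Dolgushev, Tamarkin and Tsygan \cite{DTT} proved homotopy calculus formality for smooth varieties. These last two theorems do not specify the induced map on global cohomology. Willwacher \cite{W3} extended the morphisms of Kontsevich and Shoikhet on $\RR^n$ to all higher operations, and sketched their globalization to manifolds and varieties.

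Following a prediction of Kontsevich \cite{Ko2}, Dolgushev, Rogers and Willwacher \cite{DRW} showed that odd Chern characters act on the cohomology of polyvector fields of a smooth variety by Gerstenhaber derivations. Condition \eqref{eq:duflo} is also known to govern solutions of the Kashiwara--Vergne problem and stable formality morphisms \cite{AT,W4}. Our converse assumes only a statement about cohomology rings.

The proof has three parts. We first construct a formality morphism on the formal disc which is equivariant, up to coherent homotopy, under all vector fields. This is an equivariant form of Tamarkin's obstruction argument, and it uses the description in \cite{DTT} of the enveloping algebra of the Cartan calculus. The construction is not explicit, so we next determine its first Taylor coefficient by invariant theory and by testing on Calabi--Yau varieties. Such varieties serve as test objects in \cite{DRW}, and the computation that fixes the even part is in the spirit of \cite{HS,Ca}. A separate argument is needed for the first Chern class on chains. Finally, we reach the other Duflo classes by means of Willwacher's action of the graph complex \cite{W1,W2}.

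\subsection*{Terminology and notations}
The field $\KK$ is $\RR$ or $\CC$. We place $p$-vector fields and $p$-cochains in degree $p$, and $p$-forms and $p$-chains in degree $-p$. Hochschild complexes are normalized. In $\KK[[\tau_1,\tau_2,\dots]]$ the variable $\tau_k$ has \emph{weight} $k$. We write $P^{(n)}$ for the part of $P$ of weight $n$, and call $P$ \emph{even} if $P^{(n)}=0$ for all odd $n$.

\section{Preliminaries}

\subsection{The four complexes of a Lie pair}
Let $(L,A)$ be a Lie pair over $M$. Put $R=C^\infty(M,\KK)$ and $B=L/A$. We call $r=\operatorname{rk}B$ the \emph{rank} of the pair. Let $\bar{\mathcal U}$ be the kernel of the counit of the $R$-coalgebra $\mathcal U(L)/\mathcal U(L)\Gamma(A)$, and set
\begin{align*}
\cT&=\Gamma(\Lambda A^\vee\otimes\Lambda B),&
\cD&=\Gamma(\Lambda A^\vee)\otimes_R\textstyle\bigoplus_n\bar{\mathcal U}^{\otimes n},\\
\cA&=\Gamma(\Lambda A^\vee\otimes\Lambda B^\vee),&
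\cC&=\Gamma(\Lambda A^\vee)\otimes_R\textstyle\bigoplus_n\Hom_R(\bar{\mathcal U}^{\otimes n},R).
\end{align*}
All four carry the Chevalley--Eilenberg differential of $A$. On $\cD$ we add the Hochschild differential, and on $\cC$ its transpose. Thus $\cD$ is the normalized subcomplex of the complex used in \cite{LSX1}, and the inclusion is a quasi-isomorphism. Skew-symmetrization and its transpose give quasi-isomorphisms $\hkr:\cT\to\cD$ and $\hkr^\top:\cC\to\cA$.

Fix a splitting of $L\to B$ and a torsion-free $L$-connection $\nabla$ on $B$. The Atiyah cocycle $R^\nabla_{1,1}$ is a matrix with entries in the commutative subalgebra of $\cA$ generated by $\Gamma(A^\vee\otimes B^\vee)$. We evaluate power series in the $\tau_k$ at $\tau_k=\tr(R^\nabla_{1,1})^k$.

Write $i_a$ for the contraction of forms with $a\in\cT$. Each $\theta\in\Gamma(A^\vee\otimes B^\vee)$ acts on $\cT$ by a derivation $\iota_\theta$ of degree $0$, whose sign we fix by
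\begin{equation}\label{eq:sign}
i_a(\theta\wedge\alpha)-\theta\wedge i_a\alpha=i_{\iota_\theta a}\,\alpha .
\end{equation}
Put $\iota_{\theta_1\cdots\theta_n}=\iota_{\theta_1}\cdots\iota_{\theta_n}$. If $a$ is an $n$-vector field and $P$ has weight $n$, then \eqref{eq:sign} gives $i_aP=\iota_Pa$.

Let $\Ah$ be the multiplicative class of $x/(e^{x/2}-e^{-x/2})$. It involves only the $\tau_k$ with $k$ even. The Duflo classes are the series
\[ P=\Ah^{1/2}\exp\Big(\sum_{k\text{ odd}}a_k\tau_k\Big),\qquad a_k\in\KK, \]
and $\td^{1/2}=\Ah^{1/2}e^{\tau_1/4}$. We shall use the following result.

\begin{theorem}[{\cite[\S2.1]{LSX1}}]\label{thm:LSX}
For every Lie pair, $\hkr\circ\,\iota_{\td^{1/2}}:H(\cT)\to H(\cD)$ is an isomorphism of Gerstenhaber algebras.
\end{theorem}

These Gerstenhaber structures do not depend on the splitting or on the connection \cite{BSX}.

\subsection{Homotopy calculi}\label{sec:calc}
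A \emph{calculus} consists of a Gerstenhaber algebra, a module over its commutative product with action $i_a$, and an operator $d$ of degree $-1$ on the module. One requires $d^2=0$ and $[i_a,L_b]=i_{[a,b]}$, where $L_b=[d,i_b]$. Let $\calc$ be the two-coloured operad of calculi. If $\mathfrak l$ is a free shifted Lie algebra, then the free calculus on its generators and one module generator $m$ has module
\begin{equation}\label{eq:pbw}
S(\mathfrak l)\otimes U(\mathfrak l[1])\otimes(\KK m\oplus\KK\,dm),
\end{equation}
where the first factor acts through $i$ and the second through $L$ \cite[\S2.1]{DTT}.

A \emph{homotopy calculus} is an algebra over $\calc_\infty=\operatorname{Cobar}\Ba(\calc)$. Its first colour is a $G_\infty$ algebra. For a homotopy calculus $V$, we write $\Ba(V)$ for the cofree $\Ba(\calc)$-coalgebra on $V$. It is spanned by decorated trees, and the \emph{level} of a tree is its number of vertices. We use three standard facts \cite{LV,DHR}.
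\begin{enumerate}
\item[(H1)] Homotopy calculus structures transfer along contractions. An isomorphism on cohomology is induced by an $\infty$-quasi-isomorphism if and only if it is induced by a zigzag of quasi-isomorphisms.
\item[(H2)] The space $\Hom(\Ba(V),Y)$ is a shifted $L_\infty$ algebra, naturally in $V$ and $Y$. Its Maurer--Cartan elements are the $\infty$-morphisms $V\to Y$. Apart from the differentials of $V$ and $Y$, all its operations raise the level.
\item[(H3)] A chain map inducing the same map on cohomology as an $\infty$-morphism is itself the first Taylor coefficient of an $\infty$-morphism.
\end{enumerate}
For (H3), choose a homotopy between the two chain maps and follow the gauge flow that it generates. By (H2) the flow can be solved level by level.

The Hochschild cochains and chains of a unital algebra carry a natural action of the Kontsevich--Soibelman operad $\KS$, whose first colour is the braces operad. \emph{The operad $\KS$ is formal over $\RR$, and its cohomology is $\calc$, generated by the classes of the cup product, the Gerstenhaber bracket, the cap product and Connes' operator.} See \cite[\S11]{KS} and \cite[\S4]{DTT}, and \cite{W3} for a complete proof of the comparison with little discs on a cylinder. By a \emph{solution} (of Deligne's conjecture) we mean a morphism $s:\calc_\infty\to\KS$ inducing the identity on cohomology.

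Every solution induces the usual dg Lie structure on cochains. Indeed, braces operations of arity $n$ lie in degrees $\geq1-n$, while the $n$-th $L_\infty$ bracket has degree $3-2n$. So the brackets with $n\geq3$ vanish, and the binary bracket has a unique representative.

Mirror reflection of the planar trees spanning $\KS$ is an involution $\varrho$. For a commutative algebra it is implemented by reversing the order of the $n$ arguments of a cochain, or of the last $n$ entries of an $n$-chain, with the sign $(-1)^{n(n+1)/2}$. It therefore acts by $(-1)^n$ on $n$-vector fields and on $n$-forms. It also acts on $H(\KS)=\calc$, and hence on $\calc_\infty$.

\begin{lemma}\label{lem:even}
There is a solution over $\RR$ which commutes with $\varrho$.
\end{lemma}

\begin{proof}
A solution is the same as an $\infty$-morphism of homotopy operads $\calc\to\KS$ inducing the identity \cite[\S10.5]{LV}. Choose a $\varrho$-equivariant contraction of $\KS$ onto its cohomology. Homotopy transfer gives an invariant structure $\mu$ on $\calc$ and an invariant $\infty$-quasi-isomorphism $(\calc,\mu)\to\KS$. By formality there is an $\infty$-isotopy $g$ from the strict operad $\calc$ to $(\calc,\mu)$.

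Let a bar denote conjugation by $\varrho$. The element $n=g^{-1}\bar g$ lies in the pro-unipotent group of $\infty$-isotopies of $\calc$, and $\bar n=n^{-1}$. Square roots in this group exist and are unique. Hence $gn^{1/2}$ is invariant, and it gives the required solution.
\end{proof}

\subsection{The formal disc and Fedosov resolutions}
Let $E=\KK^r$, $G=GL(E)$ and $O=\KK[y_1,\dots,y_r]$. Let $T$, $\Omega$, $D$ and $C$ be the polyvector fields, forms, polydifferential operators and Hochschild chains of $O$. We write $\xi_i=\partial/\partial y_i\in T$. The pair $V=(T,\Omega)$ is a calculus. The pair $Y=(D,C)$ is a $\KS$-algebra with cohomology $V$.

The Lie algebra $W=\operatorname{Der}O$ acts on $V$ and $Y$ by derivations. It is graded by Euler degree:
\[ W=\bigoplus_{m\geq-1}W_m,\qquad W_m=S^{m+1}E^\vee\otimes E . \]
Put $\aff=W_{-1}\oplus W_0$. For a complex $\mathfrak c$ with compatible actions of $W$ and $G$, let $\CE(\mathfrak c)=\prod_q\CE^q(\mathfrak c)$ be the Chevalley--Eilenberg complex relative to the affine group. It consists of the $G$-invariant and translation-invariant cochains on $W/\aff$.

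Each of our four complexes has the form $Z=O\otimes Z_0$, where translations act on the first factor and the differential acts on the second. For $C$, use the variables $y^{(0)}$ and $y^{(j)}-y^{(0)}$. Let $X$ be a tensor product of copies of $T$ and $\Omega$, or a direct summand of a sum of these, such as $\Ba(V)$. Evaluation at the origin gives
\begin{equation}\label{eq:origin}
\CE^q(\Hom(X,Z))=\Hom_G(\Lambda^qW_{\geq1}\otimes X,Z_0).
\end{equation}
Since $G$ is reductive, this functor commutes with taking the cohomology of $Z$.

Now let $(L,A)$ have rank $r$. Let $Q=-\delta+d_L^\nabla+X^\nabla$ be the Fedosov differential of \cite[Appendix A]{LSX1}. In a local frame of $B$ we have $Q=d_L+\varpi$. Here $\varpi$ is a section of $L^\vee$ with values in formal vector fields. It satisfies the Maurer--Cartan equation, and $\varpi\equiv X^\nabla$ modulo $\aff$.

Let $\hat Z$ be the completion of $Z$ at the origin, and let $\hat Z(B)$ be the associated bundle. Give
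\[ \sF Z=\Gamma(\Lambda L^\vee\otimes\hat Z(B)) \]
the sum of $Q$ and the differential of $Z$. Then $\sF V$ is a dg calculus and $\sF Y$ is a $\KS$-algebra.

\begin{lemma}\label{lem:chi}
Let $X_1,\dots,X_n\in\{T,\Omega\}$. The formula $\chi(\phi)=\frac1{q!}\phi(\varpi,\dots,\varpi)$, for $\phi\in\CE^q$, defines a chain map
\[ \chi:\CE(\Hom(X_1\otimes\dots\otimes X_n,Z))\to\Hom(\sF X_1\otimes\dots\otimes\sF X_n,\sF Z). \]
It is compatible with compositions and with the operations of $\calc$ and $\KS$.
\end{lemma}

\begin{proof}
The cochain $\phi$ preserves Euler degrees. In $W$, $T$, $\Omega$ and each $C_n$, these degrees are bounded below and the homogeneous parts are finite-dimensional. So $\phi$ extends to the completions if $Z\neq D$. The Euler degrees of $D_0$ are nonpositive. If $Z=D$, it follows from \eqref{eq:origin} that $\phi$ is a polydifferential operator of finite order, so it extends again.

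A change of frame conjugates $\varpi$ and adds a linear vector field. Hence $\chi(\phi)$ is globally defined. It vanishes for $q>\operatorname{rk}L$. The Maurer--Cartan equation for $\varpi$ says that $\chi$ is a chain map. The other compatibilities hold term by term.
\end{proof}

Restrict forms from $L$ to $A$, set $y=0$, and apply the Poincar\'e--Birkhoff--Witt isomorphism or its dual. This gives surjections $\sigma$ from $\sF T,\sF\Omega,\sF D,\sF C$ onto $\cT,\cA,\cD,\cC$. The first three are quasi-isomorphisms by \cite[Appendix A]{LSX1} and \cite{BSX}. The fourth is a chain map, because $C_0$ is dual to $D_0$ as a complex of $W_{\geq0}$-modules. It is a quasi-isomorphism because it commutes with $\hkr^\top$.

We give $(\cT,\cA)$ and $(\cD,\cC)$ the homotopy calculus structures transferred along $\sigma$. The second of these depends on a solution $s$. We identify cohomologies by $\sigma$.

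\subsection{Universal operators}
The map $X\mapsto(d\,\partial_jX^k)_{j,k}$ is a matrix with entries in $\CE^1(\Omega^1)$. The trace of its $k$-th power is a cocycle of $\CE(\Omega)$, which we again call $\tau_k$. By \cite[\S1.7]{LSX1}, $\sigma\chi(\tau_k)=\tr(R^\nabla_{1,1})^k$.

\begin{lemma}\label{lem:natural}
An element of degree $0$ of $\CE(\Hom(T,T))$ acts on $p$-vector fields as $\iota_{P_p}$, for a polynomial $P_p$ of weight $\leq p$. An element of degree $0$ of $\CE(\Hom(\Omega,\Omega))$ acts on $p$-forms as multiplication by a polynomial $N_p$ of weight $\leq r-p$. If the element commutes with $\varrho$, these polynomials can be taken even.
\end{lemma}

\begin{proof}
By \eqref{eq:origin}, the $q$-th component on $p$-vector fields is a $G$-map
\[ \Lambda^qW_{\geq1}\otimes O\otimes\Lambda^pE\to\Lambda^{p-q}E . \]
Comparing Euler degrees shows that it factors through $\Lambda^qW_1\otimes\Lambda^pE$. By the first fundamental theorem of invariant theory, it is a combination of contractions of indices.

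Each factor $W_1$ has one output and two symmetric inputs. A contraction vanishes if both inputs of one factor are filled from $\Lambda^pE$. There are $2q$ inputs, and at most $q$ of them can be filled by outputs. So in a nonzero contraction each factor receives one index from $\Lambda^pE$ and one from an output. The factors then form cycles, and a cycle of length $k$ is $\tau_k$.

For forms one obtains a $G$-map $\Lambda^qW_1\otimes\Lambda^pE^\vee\to\Lambda^{p+q}E^\vee$. Each factor $W_1$ can take at most one of the $p+q$ skew-symmetric arguments. So each takes exactly one, the form takes the other $p$, and the factors again form cycles. Finally, $\varrho$ multiplies the $q$-th component by $(-1)^q$.
\end{proof}

\begin{lemma}\label{lem:tau1}
The operator $\iota_{\tau_1}$ vanishes on $H(\cT)$. The pair $(\iota_{\tau_1},-\tau_1\wedge)$ is a derivation of the dg calculus $\sF V$.
\end{lemma}

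\begin{proof}
The operator $\Delta=\sum_i\partial_{y_i}\partial_{\xi_i}$ on $T$ commutes with the affine group, and $[L_X,\Delta]=\pm[\operatorname{div}X,-]$ for $X\in W$. So $\iota_{\tau_1}$ is, up to sign, the coboundary of $\Delta$ in $\CE(\Hom(T,T))$. This proves the first claim.

The pair commutes with $Q$ because $\tau_1$ is a cocycle. Up to sign it is the inner derivation $([h,-],L_h)$ with $h=\operatorname{div}X^\nabla$. The relative sign of its two components follows from \eqref{eq:sign}.
\end{proof}

In particular, $\td^{1/2}$ may be replaced by $\Ah^{1/2}$ in Theorem~\ref{thm:LSX}, and that theorem does not depend on the choice of sign in \eqref{eq:sign}.

\section{Formality theorem for the calculus of a Lie pair}

\subsection{Statements of main theorems}

\begin{theorem}[Homotopy calculus formality for Lie pairs]\label{thm:main}
Let $P$ be a Duflo class, for instance $P=\td^{1/2}$. There is a solution $s$, depending only on $P$, with the following property. For every Lie pair, splitting and torsion-free connection, there is an $\infty$-quasi-isomorphism of homotopy calculi
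\[ (\Phi,\Psi):(\cT,\cA)\to(\cD,\cC) \]
such that
\begin{enumerate}
\item $\Phi_1=\hkr\circ\,\iota_P$;
\item $\Psi_1$ is a homotopy inverse of $P\wedge\hkr^\top$.
\end{enumerate}
In particular, $\Phi$ is a $G_\infty$ quasi-isomorphism.
\end{theorem}

For $P=\td^{1/2}$, restricting $\Phi$ to the $L_\infty$ structures gives back the main theorem of \cite{LSX1}. Passing to cohomology gives the following.

\begin{corollary}[Kontsevich--Duflo type theorem for calculi]\label{cor:KD}
For every Lie pair and every Duflo class $P$, the maps $\hkr\circ\,\iota_P$ and $(P\wedge\hkr^\top)^{-1}$ form an isomorphism of calculi $(H(\cT),H(\cA))\to(H(\cD),H(\cC))$.
\end{corollary}

\begin{theorem}[Classification of the corrections]\label{thm:sharp}
Let $\KK=\CC$, and let $P\in\CC[[\tau_1,\tau_2,\dots]]$ have constant term $1$. The following are equivalent.
\begin{enumerate}
\item $P$ is congruent to a Duflo class modulo $\tau_1$.
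\item For some solution $s$ and every Lie pair, $\hkr\circ\,\iota_P$ is the first Taylor coefficient of a $G_\infty$ quasi-isomorphism.
\item For every Lie pair, it is the first Taylor coefficient of an $L_\infty$ quasi-isomorphism.
\item For every Lie pair, it preserves brackets in cohomology.
\item For every Lie pair, it preserves products in cohomology.
\end{enumerate}
Moreover, it preserves products for all Lie pairs of a given rank $r$ if and only if the congruence in \textup{(1)} holds in weights $\leq r$.
\end{theorem}

We state Theorem~\ref{thm:sharp} over $\CC$ because the pairs used to prove the necessity of (1) are complex.

\subsection{Deformations of the Cartan calculus}
Let $\mathfrak d=\Hom(\Ba(V),V)$, with its differential twisted by the identity of $V$. This differential raises the level by one. The maps with values in $\Omega$ form a subcomplex $\dm$. The quotient $\da$ is the deformation complex of the Gerstenhaber algebra $T$.

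\begin{lemma}\label{lem:def}
\begin{enumerate}
\item The cohomology of $\da$ lies in level $0$, where it is the space $(T/\KK)[1]$ of inner derivations.
\item The cohomology of $\dm$ in level $w$ lies in degree $2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Tamarkin's computation \cite{Ta,Hi}. By Koszul duality we may replace $\Ba(\Ger)$ by the Koszul dual cooperad. The differential is then the sum of a Harrison and a Chevalley--Eilenberg differential. Since $T$ is free graded commutative, the Harrison cohomology consists of the $k$-multiderivations of $T$ for $k\geq1$, placed in level $k-1$. The remaining differential is the Poisson differential. The bracket is symplectic, so this complex is the de Rham complex of the graded affine space $\operatorname{Spec}T$, truncated to forms of degree $\geq1$. The Poincar\'e lemma gives (1).

(2) For a Gerstenhaber algebra $S$, let $U(S)$ be the algebra generated by $i_a$, $L_a$ and $d$, subject to the relations of a calculus. Let $U_0(S)$ be the subalgebra generated by the $i_a$ and $L_a$.

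We first compute $U(T)$. The element $e=i_1$ is an idempotent commuting with all $i_a$ and $L_a$. From $L_1=2eL_1$ we get $L_1=0$, so $e$ is central. We have $(1-e)U(T)=\KK[d]/(d^2)$. The algebra $eU_0(T)$ is generated by the $i$ and $L$ of the coordinates $y_j,\xi_j$. These satisfy the relations of the algebra $\mathfrak D$ of differential operators on $\Omega$. Since $\mathfrak D$ acts faithfully on $\Omega$, we get $eU_0(T)=\mathfrak D$.

The commutator with $d$ acts on $\mathfrak D$ as the commutator with the de Rham operator $d_{\mathrm{dR}}\in\mathfrak D$. So $d'=ed-d_{\mathrm{dR}}$ has square zero and graded-commutes with $\mathfrak D$. Therefore
\[ U(T)=\KK[d]/(d^2)\times\big(\mathfrak D\otimes\KK[d']/(d'^2)\big). \]
The Koszul resolution and the Poincar\'e lemma give $\Ext_{\mathfrak D}(\Omega,\Omega)=\KK$. It follows that $\Ext_{U(T)}(\Omega,\Omega)=\KK[u]$, where $u$ has Ext-degree $1$ and total degree $2$.

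Now let $(S,M)\to(T,\Omega)$ be the bar-cobar resolution, graded by level. Then $S$ is free as a graded Gerstenhaber algebra, $M$ is semi-free over $U(S)$, and $\dm=\Hom_{U(S)}(M,\Omega)$. It remains to show that $U(S)\to U(T)$ is a quasi-isomorphism.

For both algebras $U=U_0\oplus U_0d$. Filter $U_0$ by the number of factors $L_a$, and let a subscript $+$ denote adjunction of a unit. The associated graded algebra of $U_0(S)$ is the symmetric algebra over $S_+$ of $\Omega^1_{S_+}[1]$, by \eqref{eq:pbw}. The same holds for $T$, by the computation above. The algebra $S_+$ is a cofibrant commutative resolution of the smooth algebra $T_+=\KK\times T$. So the map between the associated graded complexes is a quasi-isomorphism.
\end{proof}

We give a $q$-cochain with values in level $w$ the \emph{level} $q+w$. The differential of $\CE(\mathfrak d)$ then raises the level by one.

\begin{proposition}\label{prop:vanish}
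\begin{enumerate}
\item The cohomology of $\CE(\dm)$ in level $m$ lies in degrees $\geq m$.
\item The group $H^1(\CE(\mathfrak d))$ vanishes in all levels $m\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The modules $T$ and $\Omega$ are injective over $S(W_{-1})$, being direct sums of copies of $O$. The Hochschild--Serre spectral sequence therefore allows us to use cochains relative to $G$ instead of the affine group. Averaging over $G$ is defined on $\Hom(X,Z)$ for rational modules $X$ and $Z$, and it commutes with the differentials. So the resulting double complexes have spectral sequences which begin with $H^q(W,\gl;H(\dm))$ and $H^q(W,\gl;H(\da))$.

By Lemma~\ref{lem:def}, a class of the first kind has level $q+w$ and degree $q+2w$. This proves (1).

A class of the second kind, with values in $p$-vector fields, has level $q$ and degree $q+p-1$. If its degree is $1$ and $q\geq2$, it lies in $H^2(W,\gl;O/\KK)$. Now $H^2(W,\gl;O)=0$, because $\Hom_G(\Lambda^2W_{\geq1},\KK)=0$. Also $H^3(W,\gl;\KK)=0$. Indeed, by Euler degree an invariant $3$-cochain is a $G$-invariant functional on
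\[ \Lambda^2W_{-1}\otimes W_2=\Lambda^2E\otimes S^3E^\vee\otimes E , \]
and every such functional vanishes by symmetry. Hence $H^2(W,\gl;O/\KK)=0$. Together with (1), this proves (2).
\end{proof}

\subsection{The universal formality morphism}
Fix a solution $s_0$ as in Lemma~\ref{lem:even}. Since $W$ acts by derivations,
\[ \mathfrak g=\CE(\Hom(\Ba(V),Y)) \]
is a shifted $L_\infty$ algebra. It is complete for the level and carries the involution $\varrho$. Its only operation preserving the level is the Hochschild differential $d_Y$.

Let $F_0:V\to Y$ be $\hkr$ on $T$. On $\Omega$, let it be the antisymmetrization map
\[ h\,dy_{i_1}\cdots dy_{i_p}\mapsto\sum_\pi\operatorname{sgn}(\pi)\,h\otimes y_{i_{\pi(1)}}\otimes\dots\otimes y_{i_{\pi(p)}} . \]
This chain map commutes with the affine group and with $\varrho$. On cohomology it is a $W$-equivariant isomorphism of calculi.

\begin{proposition}\label{prop:F}
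The algebra $\mathfrak g$ contains a $\varrho$-invariant Maurer--Cartan element $F=F_0+F_1+\cdots$ defined over $\RR$, with $F_m$ of level $m$.
\end{proposition}

\begin{proof}
By \eqref{eq:origin}, $H(\mathfrak g,d_Y)=\CE(\mathfrak d)$. The level-one part of the differential twisted by $F_0$ induces the differential $\partial$ of $\CE(\mathfrak d)$.

Suppose that the curvature of $F_0+\dots+F_{m-1}$ vanishes in levels $<m$, and let $K_m$ be its part of level $m$. The Bianchi identity in level $m$ gives $d_YK_m=0$. Let $\kappa\in\CE(\mathfrak d)$ be the class of $K_m$. The Bianchi identity in level $m+1$ gives $\partial\kappa=0$.

If $m=1$, then $\kappa=0$, because $F_0$ induces an equivariant morphism of calculi. If $m\geq2$, Proposition~\ref{prop:vanish} gives $\kappa=\partial\beta$ with $\beta$ of level $m-1$. Replace $F_{m-1}$ by $F_{m-1}-F_0\circ\beta$. This leaves the curvature unchanged in levels $<m$, and it replaces $\kappa$ by $0$. The terms nonlinear in $\beta$ have level at least $2m-1>m$, so they do not interfere.

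In both cases we can now solve $d_YF_m=-K_m$. By averaging, all choices can be made $\varrho$-invariant. Each component is modified at most once, so the process converges.
\end{proof}

We use the same $F$ over $\CC$. By Lemma~\ref{lem:chi}, $\chi(F)$ is an $\infty$-morphism $\sF V\to\sF Y$ for every Lie pair of rank $r$. It is a quasi-isomorphism, as one sees by filtering by the degree in $\Lambda L^\vee$. We next determine the map that it induces on cohomology.

\subsection{Calabi--Yau test pairs}
For a complex manifold $X$, let $X\times\RR^m$ denote the Lie pair in which $L$ is the complexified tangent bundle of $X\times\RR^m$ and $A=T^{0,1}_X$. Its rank is $\dim X+m$. We use product connections, so the Atiyah cocycle is pulled back from $X$. Up to a nonzero constant, $\tau_k$ represents $\operatorname{ch}_k(X)$. The coordinates on $\RR^m$ are denoted by $z_i$.

For $k\geq2$, let $X_k\subset\mathbb P^{k+1}$ be a smooth hypersurface of degree $k+2$. Its canonical bundle is trivial. Moreover $\int_{X_k}\tau_k$ is a nonzero multiple of $(k+2)-(k+2)^k$, so it is nonzero. For a partition $\lambda$ of $n$ into parts $\geq2$, put $X_\lambda=\prod_iX_{\lambda_i}$. Let $v_\lambda=\bigwedge_iv_{\lambda_i}$ be a nowhere vanishing holomorphic $n$-vector field on $X_\lambda$.

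The number $\int_{X_\lambda}\prod_j\tau_{\mu_j}$ vanishes unless $\mu$ refines $\lambda$, and it is nonzero for $\mu=\lambda$. The same holds for products of projective spaces, where parts equal to $1$ are allowed. For a polynomial $P$ of weight $n$ we conclude:
\begin{enumerate}
\item[(T1)] if $\iota_Pv_\lambda=0$ in $H^n(X_\lambda,\cO)$ for all $\lambda$, then $P\equiv0$ modulo $\tau_1$;
\item[(T2)] if $P$ vanishes in the Dolbeault cohomology of all $n$-dimensional products of projective spaces, then $P=0$.
\end{enumerate}

\begin{proposition}\label{prop:rigid}
Let $P_0,\dots,P_r$ be polynomials with constant term $1$, and let $\mu$ act on $p$-vector fields as $\iota_{P_p}$. Suppose that $\mu$ is multiplicative on $H(\cT)$ for all pairs $X\times\RR^m$ of rank $r$. Then there are constants $a_3,a_5,\dots$ such that, for every $p$,
\[ P_p\equiv\exp(a_3\tau_3+a_5\tau_5+\cdots)\pmod{\tau_1}\qquad\text{in weights }\leq p . \]
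\end{proposition}

\begin{proof}
\emph{Step 1.} Let $2\leq n\leq p\leq r$, and work on $X_\lambda\times\RR^{r-n}$ with $|\lambda|=n$. Since $\mu$ fixes the $\partial_{z_i}$,
\[ \mu(v_\lambda\wedge\partial_{z_1}\wedge\dots\wedge\partial_{z_{p-n}})=\mu(v_\lambda)\wedge\partial_{z_1}\wedge\dots\wedge\partial_{z_{p-n}} . \]
By (T1), $P_p^{(n)}\equiv P_n^{(n)}$ modulo $\tau_1$. So by Lemma~\ref{lem:tau1} we may assume that $\mu=\iota_P$, with $P=P_r$.

\emph{Step 2.} Choose $a_2,\dots,a_r$ successively so that $P$ and $P'=\exp(\sum_ka_k\tau_k)$ have the same integral over $X_2,\dots,X_r$. Both $\iota_P$ and $\iota_{P'}$ send $v_\lambda$ to the exterior product of the images of the $v_{\lambda_i}$. For $\iota_P$ this is the hypothesis. For $\iota_{P'}$ it follows from the additivity of the $\tau_k$. Hence the two images have the same component in $H^n(X_\lambda,\cO)$. By (T1), $P\equiv P'$ modulo $\tau_1$ in weights $\leq r$.

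\emph{Step 3.} Let $k\leq r$ be even, and work on $X_k\times\RR^{r-k}$ with $v=v_k$. Since $v\wedge v=0$, we have $\mu(v)\wedge\mu(v)=0$.

Suppose that $b$ and $c$ are tangent to $X_k$ and that their polyvector degrees add up to $k+1$. Then $b\wedge c=0$, so $\iota_\theta b\wedge c=-b\wedge\iota_\theta c$. The $k$-vector part of $\mu(v)\wedge\mu(v)$ is therefore
\[ \sum_j\iota_{P'^{(j)}}v\wedge\iota_{P'^{(k-j)}}v=v\wedge\sum_j(-1)^j\iota_{P'^{(j)}P'^{(k-j)}}v . \]
It follows that $\int_{X_k}\exp\big(2\sum_{j\text{ even}}a_j\tau_j\big)=0$. By induction on $k$, we get $a_k=0$ for all even $k$.
\end{proof}

\subsection{Explicit formula for the first Taylor coefficient}

\begin{proposition}\label{prop:linear}
For every Lie pair, $\chi(F)$ induces $\hkr\circ\,\iota_{\Ah^{1/2}}$ on $H(\cT)$ and $(\Ah^{1/2}\wedge\hkr^\top)^{-1}$ on $H(\cA)$.
\end{proposition}

\begin{proof}
Denote the two induced maps by $\Phi$ and $\Psi$. They form an isomorphism of calculi. Restricting $F$ to the trivial tree gives $\varrho$-invariant cocycles of degree $0$ in $\CE(\Hom(T,D))$ and in $\CE(\Hom(\Omega,C))$.

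\emph{Polyvector fields.} By \eqref{eq:origin}, composition with $\hkr$ is a quasi-isomorphism $\CE(\Hom(T,T))\to\CE(\Hom(T,D))$. So Lemma~\ref{lem:natural} applies. It gives even polynomials $P_p$ with constant term $1$ such that $\Phi=\hkr\circ\,\iota_{\Ah^{1/2}}\circ\iota_{P_p}$ on $p$-vector fields, for all Lie pairs of rank $r$.

By Theorem~\ref{thm:LSX}, these $P_p$ satisfy the hypothesis of Proposition~\ref{prop:rigid}. Since they are even, the constants $a_k$ with $k\leq r$ all vanish. So $P_p\equiv1$ modulo $\tau_1$ in weights $\leq p$. Lemma~\ref{lem:tau1} now gives $\Phi=\hkr\circ\,\iota_{\Ah^{1/2}}$.

\emph{Forms.} Compose the second cocycle with $\hkr^\top$. By Lemma~\ref{lem:natural}, the result $\nu$ acts on $p$-forms as multiplication by an even polynomial $N_p$, of weight $\leq r-p$ and with constant term $1$. We must show that $N_p=\Ah^{-1/2}$ in weights $\leq r-p$.

\emph{Step 1: $N_p=N_0$ in weights $\leq r-p$.} Let $X$ be a product of projective spaces of dimension $n\leq r-p$, and work on $X\times\RR^{r-n}$. The classes $z_i\in H^0(\cT)$ are fixed by $\Phi$, so $\Psi$ commutes with $L_{z_i}$. The Lie derivative of a chain along a function is the shuffle product with that function. Hence $\hkr^\top$ also commutes with $L_{z_i}$. It follows that
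\[ \nu(dz_1\cdots dz_p)=\nu(1)\,dz_1\cdots dz_p \]
in cohomology. Now (T2) gives $N_p^{(n)}=N_0^{(n)}$.

\emph{Step 2: $N_0^{-1}\equiv\Ah^{1/2}$ modulo $\tau_1$ in weights $\leq r$.} Work on $X_\lambda\times\RR^{r-n}$ with $|\lambda|=n$, and put $\alpha=N_0^{-1}\in H(\cA)$. By Step 1, $\Psi(\alpha)$ is the class of the $0$-chain $1$. Hence
\[ \Psi(i_{v_\lambda}\alpha)=\Phi(v_\lambda)\cap1 . \]
Apply $\hkr^\top$ and take the component of form degree $0$. The left side gives $\iota_{(N_0^{-1})^{(n)}}v_\lambda$. The right side gives the $0$-cochain part of $\Phi(v_\lambda)$, which is $\iota_{(\Ah^{1/2})^{(n)}}v_\lambda$. The claim follows from (T1).

\emph{Step 3: $N_0$ does not involve $\tau_1$.} We may assume that $r\geq2$. Put $t=y_r$ and $\zeta=t^2\partial_t$, and use a prime for the objects attached to $y_1,\dots,y_{r-1}$. Let $\Omega^{[1]}$ and $C^{[1]}$ be the parts of degree one in $t$. Restrict $F$ to vector fields in $W'\oplus\KK\zeta$ and to trees decorated by $V'=(T',\Omega')$.

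All these arguments are killed by $\partial_t$; for $\zeta$ this holds modulo $\aff$. So the values of the restricted $F$ in $D$ have coefficients independent of $t$. Such an operator has degree $\leq0$ in $t$, with equality only if it lies in $D'$. On the other hand, $G$-equivariance shows that its degree in $t$ is $1$ if $\zeta$ occurs among the arguments, and $0$ otherwise. So the $D$-valued part of the restriction does not involve $\zeta$, and it is a $D'$-valued element $F'$.

Let $K$ be the coefficient of $\zeta$ in the $C$-valued part of the restriction. It is an element of degree $-1$ of
\[ \mathfrak n=\CE'\big(\Hom(\Ba(V')_{\mathrm{mod}},C^{[1]})\big), \]
where the subscript selects the trees with an $\Omega'$-leaf. We give $\mathfrak n$ the differential twisted by $F'$. The field $\zeta$ commutes with $W'$ and kills $T'$, $\Omega'$ and $C'$. Therefore the coefficient of $\zeta$ in the Maurer--Cartan equation says exactly that $K$ is a cocycle.

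Filter $\mathfrak n$ by level. The first page of the spectral sequence is the same complex with $C^{[1]}$ replaced by $\Omega^{[1]}$. This module is an extension of $\Omega't$ by $\Omega'dt$. By Proposition~\ref{prop:vanish}(1), the second page in level $m$ lies in degrees $\geq m-1$. In particular it vanishes in degree $-1$ for all $m\geq1$. The level-zero part of $K$ vanishes on the first page, since it is given by the polynomials $N_p^{(1)}=0$. The filtration is complete, so $K$ is a coboundary.

Now restrict $K$ to the trivial tree, evaluate it on $1\in\Omega'$, apply $\hkr^\top$, and take the coefficient of $dt$. These operations form a chain map, so we obtain a coboundary in $\CE'(\Omega')$. On $W'\oplus\KK\zeta$ the matrix defining the $\tau_k$ is block diagonal. Its last entry $\eta$ is the cochain $\zeta\mapsto2\,dt$, and $\eta^2=0$. Hence $\tau_1=\tau_1'+\eta$, and $\tau_k=\tau_k'$ for $k\geq2$. The coboundary is therefore $\pm2\,\partial N_0/\partial\tau_1$.

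So $\partial N_0/\partial\tau_1$ vanishes in $H(\cA)$ for all Lie pairs of rank $r-1$. It has weight $\leq r-1$, so it is zero by (T2). Since $\Ah$ does not involve $\tau_1$ either, the three steps prove the proposition.
\end{proof}

\subsection{The odd twists}
We now construct the remaining Duflo classes. The graph model below is a version of those in \cite{W2,W3}.

Consider the exterior algebra on generators of degree $-1$ attached to a finite set of vertices: an edge $e_{vw}=e_{wv}$ for each pair of distinct vertices, and a loop $t_v$ for each vertex. It acts on $T$ by polydifferential operators. The edge $e_{vw}$ acts by $\sum_i(\partial^v_{y_i}\partial^w_{\xi_i}+\partial^v_{\xi_i}\partial^w_{y_i})$ and the loop $t_v$ by $\Delta$ on the argument $v$, after which the arguments are multiplied.

Identify $T$ with $\Omega$ by $b\mapsto i_b(dy_1\cdots dy_r)$. Then $i_a$ becomes multiplication by $a$, and $d$ becomes $\Delta$. By \eqref{eq:sign}, $\iota_\theta$ corresponds to $-\theta\wedge$.

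Let $\Gra(n)$ be generated by the edges on $\{1,\dots,n\}$. Let $\Gra_1(n)$ be generated by these edges, by $t_0$, and by the elements $\ell_v=e_{0v}+t_v$, where the vertex $0$ carries the form. For a set $S$ of vertices, let $e_S$ be the sum of all edges within $S$, and put $\ell_S=\sum_{w\in S}\ell_w$. Inserting a graph on $S$ at a vertex $v\neq0$ substitutes
\[ e_{uv}\mapsto\sum_{w\in S}e_{uw},\qquad\ell_v\mapsto\ell_S+e_S . \]
Inserting a graph on $\{0\}\cup S$ at the vertex $0$ substitutes
\[ \ell_u\mapsto\ell_u+\sum_{w\in S}e_{uw},\qquad t_0\mapsto t_0+\ell_S+e_S . \]
Thus $(\Gra,\Gra_1)$ is a two-coloured operad. It acts on $V$ and receives a map from $\calc$. We draw $\ell_v$ as an edge from $v$ to $0$.

Twist this operad by adding unlabelled internal vertices of degree $2$ \cite{DW}. Keep the graphs in which every internal vertex is at least trivalent and is connected to an external vertex. The number of edges minus the number of internal vertices is a grading, with finite-dimensional pieces in each arity. Let $\mathsf G=(\Graphs,\Graphs_1)$ be the completion for this grading.

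\begin{lemma}\label{lem:graphs}
The map $\calc\to\mathsf G$ is a quasi-isomorphism. For every Lie pair, the calculus structure of $\sF V$ extends to an action of $\mathsf G$.
\end{lemma}

\begin{proof}
The map $\Ger\to\Graphs$ is a quasi-isomorphism \cite{Ko2,LaV}. The differential of $\Graphs_1$ splits vertices. The extra terms coming from $\ell_v\mapsto e_S$ and $t_0\mapsto\ell_S+e_S$ do not contribute, since they would double the new edge. So, as complexes,
\[ \Graphs_1(n)\cong\Graphs(n+1)\otimes\Lambda[t_0] . \]
If $z$ is the graph of a Lie word on $S$, then $e_Sz=0$, by induction on the word. Hence $L_z$ is mapped to the bracket of $z$ with the vertex $0$. It follows that \eqref{eq:pbw} is mapped isomorphically onto $\Ger(n+1)\otimes\Lambda[t_0]$. This proves the first claim.

Locally, the twisted operad acts on $\sF V$ by placing the Maurer--Cartan element $\varpi$ at the internal vertices. Since $\varpi$ is linear in $\xi$, a vertex of valence $\geq3$ differentiates it at least twice in $y$. So the action depends only on $\varpi$ modulo $\aff$, and it is globally defined.
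\end{proof}

We use the following result on Kontsevich's graph complex $\mathsf{GC}_2$. \emph{For every odd $k\geq3$ there is a cocycle $\gamma^k$ with the following properties. It is a combination of connected graphs with $k+1$ vertices, all at least trivalent, and $2k$ edges. The wheel with $k$ spokes has a nonzero coefficient in it. It is divergence free, that is, the sum of all ways of adding an edge to it is zero.} See \cite[Theorem 1.1 and Proposition 9.1]{W1} for the cocycles, and \cite[\S2.3]{W2} and \cite{RW} for divergence-free representatives.

\begin{proposition}\label{prop:odd}
Let $J=\exp(\sum_{k\text{ odd}}a_k\tau_k)$. There is an endomorphism $\varphi$ of $\calc_\infty$, inducing the identity on cohomology, with the following property. For every Lie pair, $\sF V$ and $\varphi^*\sF V$ are joined by a zigzag of quasi-isomorphisms which induces $(\iota_J,J^{-1}\wedge)$.
\end{proposition}

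\begin{proof}
By Lemma~\ref{lem:tau1}, the factor $e^{a_1\tau_1}$ is realized by an automorphism of $\sF V$. So we may assume that $a_1=0$.

Let $\gamma=\gamma^k$. Let $\gamma_1$ be the sum of all ways of making one vertex of $\gamma$ external. We regard it as an element of both $\Graphs(1)$ and $\Graphs_1(0)$. Let $\Gamma\bullet\gamma$ denote the insertion of $\gamma$ at the internal vertices of $\Gamma$. With the usual signs,
\[ \delta_\gamma\Gamma=\gamma_1\circ\Gamma-\sum_i\Gamma\circ_i\gamma_1+\Gamma\bullet\gamma \]
is a derivation of $\mathsf G$ of degree $0$.

On $\Graphs$ it commutes with the differential $\delta$ \cite{W1,DW}. This comes from the identity $\delta\gamma_1\pm\ell\bullet\gamma=0$, where $\ell$ is the edge from the external vertex to one internal vertex. In $\Graphs_1(0)$ the same expression has one extra term $e_S\gamma$, which vanishes because $\gamma$ is divergence free. So $\delta_\gamma$ commutes with $\delta$ on all of $\mathsf G$; compare \cite{W2}. It preserves degrees and raises the auxiliary grading by $k$. On cohomology that grading is minus the degree, so $\delta_\gamma$ acts by zero there.

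Consider the action on $\sF V$. We have $\gamma(\varpi,\dots,\varpi)=0$, because the $2k$ edges need $2k$ factors $\xi$ and only $k+1$ are available. So $\Gamma\bullet\gamma$ acts by zero. Hence $\delta_\gamma$ acts as the commutator with the pair of operators $(u,u')$ defined by $\gamma_1$ on $\sF T$ and $\sF\Omega$.

A graph in $\gamma_1$ has at most $k$ edges at the external vertex, so it has at least $k$ internal edges. Each internal edge uses one of the $k$ factors $\xi$ of the copies of $\varpi$. In a nonzero term there are therefore exactly $k$ edges of each kind, and all these factors $\xi$ are used. By trivalence the internal edges form cycles of length $\geq3$. Two conclusions follow.
\begin{itemize}
\item We have $u=\iota_{P_k}$, for a universal polynomial $P_k$ of weight $k$ in $\tau_3,\tau_4,\dots$
\item The loops in $\ell_v=e_{0v}+t_v$ contribute nothing. So $u'=u$ under the identification $\Omega\cong T$, which means that $u'=-P_k\wedge$.
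\end{itemize}
Only the wheel contributes to the coefficient $c_k$ of $\tau_k$ in $P_k$. The two orientations of its rim are exchanged by a reflection, which permutes the edges evenly because $k$ is odd. Their contributions add, so $c_k\neq0$, as in \cite[\S8]{DRW}. Since $\delta_\gamma$ is zero on cohomology, $e^u$ is multiplicative on $H(\cT)$ for all Lie pairs. Proposition~\ref{prop:rigid} then forces $P_k=c_k\tau_k$.

Now put $g=\exp\big(\sum_k(a_k/c_k)\,\delta_{\gamma^k}\big)$. This is an automorphism of $\mathsf G$ inducing the identity on cohomology. By the above, $(\iota_J,J^{-1}\wedge)$ is an isomorphism of $\mathsf G$-algebras $\sF V\to g^*\sF V$.

Let $j:\calc_\infty\to\mathsf G$ be the quasi-isomorphism given by Lemma~\ref{lem:graphs}. Since $\calc_\infty$ is cofibrant, there is an endomorphism $\varphi$ such that $j\varphi$ is homotopic to $gj$. A homotopy makes $\sF V\otimes\KK[x,dx]$ a homotopy calculus. Evaluation at $x=0$ and $x=1$ joins $(gj)^*\sF V$ to $\varphi^*\sF V$ by a zigzag inducing the identity.
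\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $P=\Ah^{1/2}J$. Take $\varphi$ from Proposition~\ref{prop:odd}, and put $s=s_0\varphi$.

By Proposition~\ref{prop:linear} and (H1), $\sF V$ and $s_0^*\sF Y$ are joined by a zigzag inducing $\hkr\circ\,\iota_{\Ah^{1/2}}$ and $(\Ah^{1/2}\wedge\hkr^\top)^{-1}$. Pull this zigzag back along $\varphi$, and precede it by the zigzag of Proposition~\ref{prop:odd}. We obtain a zigzag from $\sF V$ to $s^*\sF Y$ which induces $\hkr\circ\,\iota_P$ and $(P\wedge\hkr^\top)^{-1}$.

By (H1) there is an $\infty$-quasi-isomorphism $(\cT,\cA)\to(\cD,\cC)$ inducing these maps. By (H3) its first Taylor coefficient can be taken as stated. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:tau1} and (H3). The implication (2)$\Rightarrow$(3) holds because every solution induces the usual dg Lie structure (Section~\ref{sec:calc}). The implication (3)$\Rightarrow$(4) is clear.

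Put $\mu=\iota_{P\Ah^{-1/2}}$. By Theorem~\ref{thm:LSX}, $\hkr\circ\,\iota_P$ preserves products, or brackets, if and only if $\mu$ does.

Assume (4). Given a Lie pair, form its product with the pair $(T_\RR\otimes\CC,0)$, whose coordinate we call $z$. Setting $z=0$ and discarding the terms containing $\partial_z$ defines a map $\pi$ from the cohomology $H(\cT)$ of the product to that of the given pair. It commutes with $\mu$. For classes $a,b$ of the given pair, we have $\mu(a\wedge\partial_z)=\mu(a)\wedge\partial_z$ and $\mu(zb)=z\mu(b)$.

Compute with the product Fedosov resolution, and let $t$ be the new fibre coordinate. Then $z$ and $\partial_z$ lift to the cocycles $z+t$ and $\partial_t$. The Leibniz rule gives
\[ \pi[a\wedge\partial_z,\,zb]=\pm\,a\wedge b , \]
with a sign depending only on the total degrees. Since $\mu$ preserves this bracket, $\mu(a\wedge b)=\mu(a)\wedge\mu(b)$. This proves (5).

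Finally, suppose that $\mu$ preserves products in rank $r$. Then Proposition~\ref{prop:rigid} gives the congruence in weights $\leq r$. Conversely, suppose that the congruence holds in these weights. Terms of weight $>r$ vanish in rank $r$, and multiples of $\tau_1$ act by zero on cohomology. So $\iota_P$ acts on $H(\cT)$ as a Duflo class does, and Corollary~\ref{cor:KD} applies. This proves the last assertion of the theorem, and with it (5)$\Rightarrow$(1). \qed

\section{Applications}

\subsection{Complex manifolds}
For the pair $(T_X\otimes\CC,T_X^{0,1})$, the algebras $H(\cT)$ and $H(\cD)$ are $H^\bullet(X,\Lambda^\bullet T_X)$ and $HH^\bullet(X)$ \cite[\S3.1]{LSX1}. Theorem~\ref{thm:main} lifts the isomorphisms of \cite{CV1,CRV} to homotopy calculi. It also does so for the generalized $\Ah$-genera of \cite{DRW}. The next result shows that there are no other corrections, even among projective varieties.

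\begin{corollary}
Let $P$ be a characteristic class with constant term $1$. The map
\[ \hkr\circ\,\iota_P:H^\bullet(X,\Lambda^\bullet T_X)\to HH^\bullet(X) \]
is multiplicative for all smooth complex projective varieties $X$ if and only if $P$ is congruent to a Duflo class modulo $c_1$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:sharp}. For necessity, apply the proof of Proposition~\ref{prop:rigid} to the single series $P\Ah^{-1/2}$. Step 1 is not needed, and Steps 2 and 3 can be carried out on the varieties $X_\lambda$ themselves.
\end{proof}

\subsection{Foliations, $\mathfrak g$-manifolds and Lie algebra pairs}
For a regular foliation $\mathcal F$ with normal bundle $N$, the groups $H(\cT)$ and $H(\cA)$ are the leafwise cohomologies with values in $\Lambda N$ and $\Lambda N^\vee$. For a $\mathfrak g$-manifold $M$ they are $H_{\CE}(\mathfrak g,T_{\mathrm{poly}}(M))$ and $H_{\CE}(\mathfrak g,\Omega(M))$. For a Lie algebra pair $(\mathfrak g,\mathfrak h)$ they are the cohomologies of $\mathfrak h$ with values in $\Lambda(\mathfrak g/\mathfrak h)$ and $\Lambda\mathfrak h^\perp$.

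\begin{corollary}
In each of these three cases, the maps $\hkr\circ\,\iota_{\td^{1/2}}$ and $(\td^{1/2}\wedge\hkr^\top)^{-1}$ identify the Cartan calculus on these groups with the calculus of Hochschild cohomology and homology of the pair. The identification is induced by an $\infty$-quasi-isomorphism of homotopy calculi.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the corresponding Lie pairs, which are described in \cite[\S3]{LSX1}.
\end{proof}

\begin{thebibliography}{LSX2}
\bibitem[AT]{AT} A. Alekseev and C. Torossian, \emph{The Kashiwara--Vergne conjecture and Drinfeld's associators}, Ann. of Math. 175 (2012).
\bibitem[BSX]{BSX} R. Bandiera, M. Sti\'enon and P. Xu, \emph{Polyvector fields and polydifferential operators associated with Lie pairs}, J. Noncommut. Geom. 15 (2021).
\bibitem[Ca]{Ca} A. C\u{a}ld\u{a}raru, \emph{The Mukai pairing, II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. 194 (2005).
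\bibitem[CDH]{CDH} D. Calaque, V. Dolgushev and G. Halbout, \emph{Formality theorems for Hochschild chains in the Lie algebroid setting}, J. Reine Angew. Math. 612 (2007).
\bibitem[CRV]{CRV} D. Calaque, C. Rossi and M. Van den Bergh, \emph{C\u{a}ld\u{a}raru's conjecture and Tsygan's formality}, Ann. of Math. 176 (2012).
\bibitem[CV1]{CV1} D. Calaque and M. Van den Bergh, \emph{Hochschild cohomology and Atiyah classes}, Adv. Math. 224 (2010).
\bibitem[CV2]{CV2} D. Calaque and M. Van den Bergh, \emph{Global formality at the $G_\infty$-level}, Mosc. Math. J. 10 (2010).
\bibitem[DHR]{DHR} V. Dolgushev, A. Hoffnung and C. Rogers, \emph{What do homotopy algebras form?}, Adv. Math. 274 (2015).
\bibitem[DRW]{DRW} V. Dolgushev, C. Rogers and T. Willwacher, \emph{Kontsevich's graph complex, GRT, and the deformation complex of the sheaf of polyvector fields}, Ann. of Math. 182 (2015).
\bibitem[DTT]{DTT} V. Dolgushev, D. Tamarkin and B. Tsygan, \emph{Formality of the homotopy calculus algebra of Hochschild (co)chains}, arXiv:0807.5117.
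\bibitem[DW]{DW} V. Dolgushev and T. Willwacher, \emph{Operadic twisting -- with an application to Deligne's conjecture}, J. Pure Appl. Algebra 219 (2015).
\bibitem[Hi]{Hi} V. Hinich, \emph{Tamarkin's proof of Kontsevich formality theorem}, Forum Math. 15 (2003).
\bibitem[HS]{HS} N. Hitchin and J. Sawon, \emph{Curvature and characteristic numbers of hyper-K\"ahler manifolds}, Duke Math. J. 106 (2001).
\bibitem[Ko1]{Ko1} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).
\bibitem[Ko2]{Ko2} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).
\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Lecture Notes in Phys. 757, Springer, 2009.
\bibitem[LaV]{LaV} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).
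\bibitem[LSX1]{LSX1} H.-Y. Liao, M. Sti\'enon and P. Xu, \emph{Formality and Kontsevich--Duflo type theorems for Lie pairs}, Adv. Math. 352 (2019); arXiv:1605.09722.
\bibitem[LSX2]{LSX2} H.-Y. Liao, M. Sti\'enon and P. Xu, \emph{Duflo--Kontsevich-type isomorphisms for Tamarkin--Tsygan calculi of dg manifolds}, arXiv:2608.07362.
\bibitem[LV]{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Springer, 2012.
\bibitem[RW]{RW} C. Rossi and T. Willwacher, \emph{P. Etingof's conjecture about Drinfeld associators}, arXiv:1404.2047.
\bibitem[Sh]{Sh} B. Shoikhet, \emph{A proof of the Tsygan formality conjecture for chains}, Adv. Math. 179 (2003).
\bibitem[Ta]{Ta} D. Tamarkin, \emph{Another proof of M. Kontsevich formality theorem}, arXiv:math/9803025.
\bibitem[TT]{TT} D. Tamarkin and B. Tsygan, \emph{Noncommutative differential calculus, homotopy BV algebras and formality conjectures}, Methods Funct. Anal. Topology 6 (2000).
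\bibitem[W1]{W1} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015).
\bibitem[W2]{W2} T. Willwacher, \emph{The Grothendieck--Teichm\"uller group action on differential forms and formality morphism of chains}, arXiv:1308.6097.
\bibitem[W3]{W3} T. Willwacher, \emph{The homotopy braces formality morphism}, Duke Math. J. 165 (2016).
\bibitem[W4]{W4} T. Willwacher, \emph{Characteristic classes in deformation quantization}, arXiv:1208.4249.
\end{thebibliography}

\end{document}
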